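# Strict interchange for operator algebraic tricategories, and the exact obstruction to strict units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrer proved that every C\*- or W\*-tricategory is equivalent to an operator Gray-category, where interchange holds only up to unitaries. We show that the Gray-category can be chosen to contain an equivalent tricategory in which all associativity and interchange laws are equalities. Only some identity 1-cells remain weak, and we determine exactly which ones must. This gives a necessary and sufficient condition for equivalence with a strict 3-category. The results also hold for ordinary tricategories.

## 1. Known results and new results

We treat three *kinds* of tricategory: ordinary [Gu], C\* and W\* [F]. In the C\* case the homs are C\*-2-categories, composition is bilinear and †-preserving on 3-cells, and all constraint 3-cells are unitary. In the W\* case the homs are W\*-2-categories and composition is also separately normal. Triequivalences of operator tricategories are required to be †-3-functors, normal in the W\* case.

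### Previous results

The best general strictification theorem I know is the following. We use it as an input.

**Theorem 0** (Gordon–Power–Street [GPS] and Gurski [Gu]; Ferrer [F] in the operator cases). *Every tricategory admits a triequivalence to a Gray-category of the same kind.*

Nontrivial braidings show that "Gray-category" cannot be replaced by "strict 3-category" [GPS]. Simpson [S] conjectured that associativity and interchange can nevertheless be made strict if units are weak. I know the following partial results, all without operator structure.

- Joyal and Kock [JK] treated braided monoidal categories, that is, tricategories with one object and, up to equivalence, one 1-cell.
- Henry [H], for ∞-groupoids, and Chanavat and Hadzihasanovic [CH], for a model of $(\infty,n)$-categories, strictified composition of *regular* or *round* diagrams. These operations do not include horizontal composition of 2-cells along an object.
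- For 3-groupoids, a criterion for complete strictification follows from Whitehead's exact sequence and the theory of crossed complexes [BH].

This account is from memory. To my knowledge the results below are new for all three kinds.

### New results

The 2-cells $1_A\to1_A$ form a braided monoidal category. Call the object $A$ **commutative** if its braiding satisfies
$$c_{y,x}\circ c_{x,y}=1,\qquad c_{x,x}=1\qquad\text{for all }x,y. \tag{1}$$

A tricategory has **strict composition** if its homs are strict 2-categories, its composition functors are strict and strictly associative 2-functors, and its associator and pentagonator are identities. In particular, interchange is an equality. The unit $I_A$ is **strict** if composing with it on either side is the identity 2-functor and the corresponding unitors are identities.

**Theorem A.** *Let $\mathcal T$ be an ordinary, C\*- or W\*-tricategory. There are structures $\mathcal W\subseteq\mathcal S\subseteq\mathcal G$ of the same kind, with the same objects as $\mathcal T$, having the following properties.*

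1. *$\mathcal G$ is a Gray-category and there is a triequivalence $\mathcal T\to\mathcal G$. The sub-Gray-category $\mathcal S$ is a **strict 3-category** containing every 1-cell of $\mathcal G$. For parallel 1-cells $f,g$, the inclusion $\mathcal S(f,g)\to\mathcal G(f,g)$ is an equivalence, except possibly when $g$ is the identity of a noncommutative object.*

2. *$\mathcal W$ is obtained from $\mathcal S$ by deleting these exceptional identities and the higher cells on them. With new units in their place, it is a tricategory with **strict composition**, and there is a triequivalence $\mathcal T\to\mathcal W$. Its unit is strict at every commutative object. At every object, the unitors $f\to If$ and $f\to fI$ are strictly 2-natural.*

3. *This is optimal at each object. If $H:\mathcal T\to\mathcal T'$ is a triequivalence, $\mathcal T'$ has strict composition, and the unit of $HA$ is strict, then $A$ is commutative.*

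Part 1 strengthens the conclusion of Ferrer's main theorem. Part 2 extends the Joyal–Kock weak-unit strictification to all tricategories, including operator ones.

**Corollary B.** *A tricategory admits a triequivalence to a strict 3-category of the same kind if and only if all its objects are commutative. In particular, an operator tricategory can be made strict unitarily if and only if its underlying tricategory can be made strict.*

We can also replace the pseudonatural transformations in Ferrer's Gelfand–Naimark theorem by strict ones.

**Corollary C.** *Every small C\*-tricategory admits a triequivalence to one whose cells are concrete C\*-2-categories, strict †-2-functors, strictly natural transformations and bounded modifications, with their usual compositions. Its units are the identity functors at commutative objects and are weak elsewhere.*

The main step is Theorem 3.1, a coherence theorem for interchangers in planar diagrams that may have closed, nested or interlocking components.

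Several ideas are borrowed. Using wires to prevent the Eckmann–Hilton rotation comes from [JK]. Oriented exchange moves were studied by Delpeuch and Vicary [DV], who proved convergence for connected diagrams, and by Forest and Mimram [FM] in Gray-categories. Lemmas 3.2 and 3.3 adapt Newman's lemma and Garside's use of simple braids. All the combinatorics we need is proved below.

## 2. Preliminaries

### Gray-categories

Juxtaposition denotes composition of 1-cells and whiskering. A semicolon denotes composition along a 1-cell. Both are written in diagrammatic order. Composition of 3-cells along a 2-cell is written $\circ$, in the usual order.

A Gray-category has strict hom-2-categories, and whiskering is given by strict 2-functors, strictly associatively and unitally. For horizontally composable $\alpha:f\to f'$ and $\beta:g\to g'$ there is an invertible *interchanger*
$$\Sigma_{\alpha,\beta}:(f\beta);(\alpha g')\Rrightarrow(\alpha g);(f'\beta).$$
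The axioms are:

- **(G1)** $\Sigma$ is natural in both variables.
- **(G2)** $\Sigma$ is an identity if either argument is, and
$$\Sigma_{\alpha;\alpha',\beta}=(1;\Sigma_{\alpha',\beta})\circ(\Sigma_{\alpha,\beta};1),\qquad \Sigma_{\alpha,\beta;\beta'}=(\Sigma_{\alpha,\beta};1)\circ(1;\Sigma_{\alpha,\beta'}).$$
- **(G3)** $\Sigma_{p\alpha,\beta q}=p\Sigma_{\alpha,\beta}q$ and $\Sigma_{\alpha m,\beta}=\Sigma_{\alpha,m\beta}$.

It is a tricategory with $\alpha\otimes\beta=(\alpha g);(f'\beta)$, with compositor given by $\Sigma$, and with all other constraints identities. It is a strict 3-category when every $\Sigma$ is an identity.

By the description of cubical functors in [F], an operator Gray-category is a Gray-category whose homs are operator 2-categories, whose whiskerings are linear and †-preserving (and normal in the W\* case), and whose interchangers are unitary.

### Commutative objects

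We formulate (1) in an arbitrary tricategory so that its invariance is visible. Put $I=I_A$, and let $E$ and $E'$ be the monoidal categories of endo-2-cells of $I$ and $I\otimes I$. Composition restricts to a strong monoidal functor $P:E\times E\to E'$. Put $Lx=P(x,1)$ and $Rx=P(1,x)$. The monoidal structure of $P$ gives
$$\sigma_{x,y}:Ry;Lx\cong P(x,y)\cong Lx;Ry .$$
We call $A$ commutative if there are isomorphisms $\kappa_y:Ly\to Ry$, not required to be natural, such that the maps
$$c_{x,y}=(1;\kappa_y^{-1})\circ\sigma_{x,y}\circ(\kappa_y;1)$$
satisfy (1).

In a Gray-category, $L=R=\mathrm{id}$, and (G1) gives $c_{x,y}=\Sigma_{x,y}$ for every choice of $\kappa$. This is the usual braiding, so the definition agrees with the introduction.

The condition is unchanged if $E,E'$ are replaced by monoidally equivalent categories and $P$ by a monoidally isomorphic functor: one transports $\kappa$. A triequivalence $H$ gives such a replacement, by conjugation with its constraint equivalences $HI\otimes HI\simeq H(I\otimes I)$ and $I_{HA}\simeq HI$. Thus $A$ is commutative if and only if $HA$ is.

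**Proof of Theorem A(3).** At $HA$ we have $L=R=\mathrm{id}$ and $\sigma=1$. Take $\kappa=1$ and use invariance. ∎

## 3. A coherence theorem for interchangers

Fix a Gray-category $\mathcal B$.

### Words and moves

A **string** $p$ is a finite composable sequence of 1-cells. It has length $|p|$ and composite $[p]$. There is an empty string $\varnothing_A$ at each object, distinct from the one-letter string $(1_A)$.

A **generator** is a triple $a=(s(a),[a],t(a))$, where $s(a),t(a)$ are parallel strings and $[a]:[s(a)]\to[t(a)]$ is a 2-cell. A **layer** is a formal expression $paq$, with source $p\,s(a)\,q$ and target $p\,t(a)\,q$. Its *whiskers* are $p,q$, and its *offset* is $|p|$.

A **word** of length $n\ge0$ is a sequence of $n+1$ strings, called its *levels*, joined by $n$ layers. The occurrences of generators are its *vertices*. Words can be concatenated and whiskered. Each word $w$ has a value $[w]$, a 2-cell of $\mathcal B$, and evaluation respects both operations. A word is **closed** if its source and target are empty.

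A **move at index $k$** replaces layers $k,k+1$ as follows:
$$(p\,s(a)\,m)\,b\,q\ ;\ p\,a\,(m\,t(b)\,q)\quad\longrightarrow\quad p\,a\,(m\,s(b)\,q)\ ;\ (p\,t(a)\,m)\,b\,q. \tag{2}$$
We say that $a$ **overtakes** $b$, and we track vertices through moves. If $a$ immediately follows $b$, the move is possible exactly when
$$\operatorname{offset}(a)+|s(a)|\le\operatorname{offset}(b), \tag{3}$$
and it is then unique. Its **holonomy** is $\Sigma_{[pam],[bq]}$, extended by identities on the other layers.

A **walk** is a sequence of moves and reversed moves. Its holonomy, written $\operatorname{hol}$, is the composite of the corresponding 3-cells and inverses. A walk is *directed* if no move is reversed, and is a *loop* if it ends at its initial word. Words joined by a walk are *equivalent*.

Each equivalence class is finite, because moves preserve the source and the multiset of generators. Holonomy respects concatenation and whiskering of words.

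Induction using (G2) and (G3) gives the following fact.

**Block exchange.** For horizontally composable words $v:f\to f'$ and $v':g\to g'$, there is a directed walk
$$(fv');(vg')\longrightarrow(vg);(f'v')$$
in which each vertex of $v$ overtakes each vertex of $v'$ once. Its holonomy is $\Sigma_{[v],[v']}$.

Call a string **admissible** unless it is $\varnothing_A$ with $A$ noncommutative. A generator is admissible if its *target* is admissible. A word is admissible if all its generators are.

**Theorem 3.1.** *Every loop of admissible words has identity holonomy.*

The proof occupies the rest of this section.

### Reduction to directed loops

Give the vertices of a word integer *ranks*, not necessarily distinct. A move is a *sorting move* if the overtaking vertex has strictly smaller rank than the overtaken one.

**Lemma 3.2.** *All maximal sequences of sorting moves from a ranked word are finite, end at the same ranked word, and have the same holonomy.*

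*Proof.* Each sorting move lowers the number of inversions in the sequence of ranks. We induct on this number.

Suppose sorting moves are available at indices $k<k'$. If $k'>k+1$, they can be performed in either order, with the same result and holonomy.

If $k'=k+1$, call the three vertices $a_3,a_2,a_1$, in order of occurrence. By (3), the level preceding them has the form
$$p\,s(a_1)\,m\,s(a_2)\,m'\,s(a_3)\,q .$$
We can let $a_2$ overtake $a_3$ and then let $a_1$ overtake both. Alternatively, we can let $a_1$ overtake both and then let $a_2$ overtake $a_3$. All these moves are sorting moves. The two routes have the same result, and they have the same holonomy by block exchange and (G1).

Now take two maximal sequences. If their first moves agree, apply induction. Otherwise, complete those moves to a common word as above, and continue from it by one maximal sequence. By induction, each original sequence has the same end and holonomy as the completed sequence with the same first move. ∎

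A word $w$ is **recurrent** if every word reachable from $w$ by a directed walk has a directed walk back to $w$. By finiteness, every word reaches a recurrent word. Words reachable from a recurrent word are recurrent.

**Lemma 3.3.** *Suppose $w$ is recurrent and every directed loop at $w$ has identity holonomy. Then every loop in the equivalence class of $w$ has identity holonomy.*

*Proof.* Call a directed walk *simple* if no pair of vertices is exchanged twice. If the initial word is ranked in strictly decreasing order, its simple walks are exactly its sequences of sorting moves. By Lemma 3.2, two simple walks with a common start can therefore be extended, by simple walks, to a common end with equal total holonomies.

Every move is simple. Tiling a rectangle with these squares shows that any two directed walks with a common start have directed extensions with a common end and equal total holonomies.

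By induction on its length, any walk from $w$ to $w'$ consequently has holonomy $\operatorname{hol}(\delta')^{-1}\circ\operatorname{hol}(\delta)$ for some directed walks $\delta:w\to u$ and $\delta':w'\to u$. If $w'=w$, append the same directed walk $u\to w$ to both. The hypothesis gives $\operatorname{hol}(\delta)=\operatorname{hol}(\delta')$. Loops at equivalent words are handled by conjugation. ∎

### Wires

Draw a word as a string diagram from top to bottom. Formally, identify each position in the whiskers of a layer's source with the corresponding position in its target. The resulting classes of positions are the **wires**.

A wire starts at the top boundary or as an output of a vertex. It ends at the bottom boundary or as an input of a vertex. *Components* are the classes of vertices and wires under the equivalence relation generated by incidence.

A move identifies the wires before and after it and preserves incidence. Say that a vertex $y$ is *left of* a wire $e$ if $e$ passes through the right whisker of the layer of $y$. Inspection of (2) gives:

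**(W)** When $a$ overtakes $b$, it ceases to be left of the output wires of $b$ and becomes left of the input wires of $b$. The relation "left of" does not otherwise change.

**Lemma 3.4.** *If $a$ overtakes $b$ somewhere in a directed loop, then $a$ and $b$ lie in different components, and neither is incident to a wire meeting the boundary.*

*Proof.* Repeat the loop until the induced permutations of vertices and wires are trivial. Let $N(y,u)$ count the times $y$ overtakes $u$. Then $N(y,y)=0$. Also $N(y,u)=N(u,y)$, because the order of each pair is restored.

Let $e$ be a wire from $u$ to $v$. By (W), the statement "$y$ is left of $e$" becomes true $N(y,v)$ times and becomes false $N(y,u)$ times. Hence $N(y,u)=N(y,v)$, so $N(y,-)$ is constant on components. If a wire joins $u$ to the boundary, the same count gives $N(y,u)=0$ for all $y$.

Both claims now follow from $N(a,b)=N(b,a)>0=N(a,a)$. ∎

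### Closed words

Let $L_1,\dots,L_m$ be closed words at an object $A$. A **shuffle** of the tuple $(L_1,\dots,L_m)$ is obtained by interleaving their layers, preserving the order within each *block* $L_j$. A layer of $L_j$ is whiskered on the left by the current levels of $L_1,\dots,L_{j-1}$, and on the right by those of $L_{j+1},\dots,L_m$.

Give the vertices of the $j$-th block rank $j$. Every adjacent inversion then admits a sorting move, and the result is another shuffle of the same tuple. For a word $u$ presented as a shuffle, Lemma 3.2 therefore gives a directed walk to $L_1;\dots;L_m$ with a well-defined holonomy
$$\operatorname{sort}(u):[u]\Rrightarrow[L_1];\dots;[L_m].$$

Call a word *linked* if all wires meeting its boundary lie in one component. A **cap** is a linked word with empty target. In particular, closed words are caps.

**Lemma 3.5.** *Every word with empty target is equivalent to a concatenation of whiskered caps.*

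*Proof.* A single generator is linked. By induction on length, it suffices to treat words with empty target of the form
$$(pZq);(p_1C_1q_1);\dots;(p_rC_rq_r),$$
where $Z$ is linked and the $C_i$ are caps. We induct on $r$.

If $Z$ has empty target, it is a cap and we are done. This includes $r=0$. Otherwise, compare the target interval of $Z$ with the source interval of $C_1$ in the level between them.

If one lies entirely to one side of the other, with touching allowed, apply a block exchange or its reverse. This puts a whiskered $C_1$ first. Apply induction to the rest.

Otherwise, either the two intervals share a wire, or the source of $C_1$ is empty and lies strictly inside the target of $Z$. Remove the whiskers outside the union of the two intervals. Then $Z$ and $C_1$ together form a linked word $Z'$. Indeed, every boundary wire of $Z'$ is a boundary wire of $Z$ or of $C_1$, and if $C_1$ has any boundary wires, it shares one with $Z$. Apply induction to $Z'$ and the remaining $r-1$ caps. ∎

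A closed word of positive length is **prime** if it is not equivalent to a concatenation of two closed words of positive length.

**Lemma 3.6.** *In a recurrent prime word:*

1. *only the first and last levels are empty;*
2. *only the first vertex can have both no inputs and an empty left whisker;*
3. *only the last vertex can have both no outputs and an empty right whisker.*

*Proof.* Part 1 follows from primeness.

For part 2, suppose a later vertex $y$ has no inputs and offset zero. By (3), it can overtake every earlier vertex. Move it to second position. If $z$ is the first vertex, the word becomes
$$z\,;\,(y\,t(z))\,;\,D,\qquad D:t(y)\,t(z)\to\varnothing_A .$$
Now $y$ can overtake $z$, and by recurrence this move lies on a directed loop. By Lemma 3.4, $y$ and $z$ lie in different components.

Use Lemma 3.5 to replace $D$ by a concatenation of whiskered caps. Each level between caps has the form $uu'$, where $u$ consists of the surviving outputs of $y$ and $u'$ of those of $z$. No cap takes inputs from both, since that would connect $y$ to $z$. So each cap acts within $u$ or within $u'$. A closed cap at their junction may be assigned to either side.

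The whole word is therefore a shuffle of two closed words, one containing $y$ and the other $z$. Sorting it contradicts primeness.

The argument for part 2 uses only the sources and targets of generators, and not their values. Rotate all diagrams by 180 degrees: reverse strings, reverse the order of layers, and exchange sources with targets. This carries (2) to a forward move in which the rotated $b$ overtakes the rotated $a$. Rotation thus preserves recurrence and primeness, and part 3 follows from part 2. ∎

Suppose now that $A$ is commutative. Its braiding is then a symmetry. By Mac Lane's coherence theorem, every permutation $\tau$ determines a unique composite of braidings
$$c_\tau:x_1;\dots;x_m\Rrightarrow x_{\tau1};\dots;x_{\tau m}.$$

**Lemma 3.7.** *Let $K_1,\dots,K_m$ be recurrent primes at a commutative object, and let $\gamma$ be a directed walk from $K_1;\dots;K_m$ to $u$. There are directed walks $\gamma_j:K_j\to L_j$, a permutation $\tau$, and a presentation of $u$ as a shuffle of $(L_{\tau1},\dots,L_{\tau m})$, such that*
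$$\operatorname{sort}(u)\circ\operatorname{hol}(\gamma)=c_\tau\circ\big(\operatorname{hol}(\gamma_1);\dots;\operatorname{hol}(\gamma_m)\big). \tag{4}$$

*Proof.* We induct on the length of $\gamma$. The empty walk is clear. Suppose (4) holds and the next move has $a$ overtaking $b$. Note that every $L_j$ is a recurrent prime.

*Case 1: $a$ and $b$ belong to the same block $L_j$.* The move is a whiskered move of $L_j$, which we append to $\gamma_j$. The result is a shuffle with the same interleaving pattern.

Sort the old and new shuffles in the same way, keeping these two adjacent layers together as a unit. A step involving this unit is a block exchange, so its holonomy commutes with that of the move by (G1). The other steps involve disjoint layers and also commute with the move. Naturality of $c_\tau$ now gives (4).

*Case 2: the block of $a$ is to the left of the block of $b$.* The move is a sorting move, and (4) persists by Lemma 3.2.

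*Case 3: the block of $a$ is to the right of the block of $b$.* We change the presentation of $u$ to reach Case 2.

Write the level between $b$ and $a$ as $u_1\cdots u_m$, listing the current levels of the blocks from left to right. Suppose $b$ is in the $i$-th block and $a$ in the $j$-th, with $i<j$. Their layers within these blocks give $u_i=p\,t(b)\,q$ and $u_j=p'\,s(a)\,q'$. Condition (3) becomes
$$|t(b)|+|q|+|u_{i+1}|+\dots+|u_{j-1}|+|p'|+|s(a)|\le0 .$$
All terms vanish. By Lemma 3.6, $b$ is last in its block, $a$ is first in its block, and every block in between is either finished or not yet started at this level.

Suppose a finished block $L$ stands immediately to the left of an unstarted block $L'$. Swapping them in the tuple does not change the word $u$. In either order, $u$ is the same shuffle of the shorter tuple in which they are merged into the single block $L;L'$.

Sort this shorter tuple. The moves are sorting moves for both presentations, and they complete the sorting for the old one. For the new one, it remains to let $L'$ overtake $L$. By block exchange, this has holonomy $\Sigma_{[L'],[L]}$. Thus the swap composes both $\operatorname{sort}(u)$ and $c_\tau$ with the same braiding, and preserves (4).

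Using such swaps, put all unstarted blocks in positions $i,\dots,j$ to the left of the finished ones. The block of $a$ is now to the left of the block of $b$, and Case 2 applies. ∎

### Proof of Theorem 3.1

We induct on the length $n$ of the words. There are no moves if $n\le1$, so let $n\ge2$.

**Step 1: loops omitting an index.** Suppose a loop has no move at some index $k$ with $1\le k<n$. It restricts to loops on the first $k$ layers and on the last $n-k$ layers. Its holonomy is the semicolon composite of their holonomies, which is the identity by induction.

**Step 2: closed words.** Consider an admissible closed word of length $n$ at $A$. Its last generator has target $\varnothing_A$, so $A$ is commutative. The word is equivalent to a concatenation of primes
$$w=K_1;\dots;K_m .$$
Choose the $K_j$ to be recurrent, and choose equivalent factors to be equal.

If $m=1$, then (3) and Lemma 3.6(2) show that no word reachable from $w$ admits a move at index 1. Step 1 and Lemma 3.3 finish this case.

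Let $m\ge2$. We first check that $w$ is recurrent. By Lemma 3.7, any word reachable from $w$ is a shuffle of words $L_j$ reachable from the $K_j$. Sort it, restore the original order of the blocks by directed block exchanges, and return each $L_j$ to $K_j$. This is a directed walk back to $w$.

Now apply Lemma 3.7 to a directed loop $\gamma$ at $w$. At an empty level of $w$, every block $L_j$ is finished or unstarted, by Lemma 3.6(1). Each block therefore lies within one of the $m$ segments $K_i$. There are $m$ blocks and every segment is nonempty, so each segment is exactly one block. Thus $K_i=L_{\pi i}$ for a permutation $\pi$.

Since $L_j$ is equivalent to $K_j$, our choice of factors gives $L_j=K_j$. Each $\gamma_j$ is then a loop on shorter words, so it has identity holonomy. Moreover, $w$ can be sorted by exchanging whole blocks, so $\operatorname{sort}(w)$ is a composite of braidings. Equation (4) gives
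$$\operatorname{hol}(\gamma)=c_\pi,\qquad K_{\pi i}=K_i .$$
The permutation $\pi$ is a product of transpositions of equal factors. The symmetry for each such transposition is conjugate to one of the form $1;\Sigma_{x,x};1$, which is the identity by (1). Hence $\operatorname{hol}(\gamma)=1$. Lemma 3.3 completes Step 2.

**Step 3: arbitrary words.** By Lemma 3.3 and Step 1, it suffices to treat a directed loop using every index. Every vertex then takes part in a move. By Lemma 3.4, every wire meeting the boundary runs from top to bottom without meeting a vertex.

Let $g(y)$ count these through-wires in the left whisker of $y$. Moves preserve each $g(y)$. If $a$ overtakes $b$, then $g(a)\le g(b)$. So the sequence of $g$-values along the word never increases lexicographically, and it decreases whenever $g(a)<g(b)$.

On a loop this sequence must stay fixed, and every move must exchange equal values. Since every index is used, all vertices have the same value of $g$.

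All vertices therefore lie in the same gap among the through-wires. The words of the loop have the form $pKq$, with $p,q$ fixed and $K$ closed and admissible. The loop is a whiskering of a loop of closed words, and Step 2 applies. ∎

## 4. Proof of Theorem A(1) and A(2)

By Theorem 0, choose a triequivalence $H:\mathcal T\to\mathcal B$ to a Gray-category of the same kind. We may assume $H$ is the identity on objects, by taking the objects of $\mathcal T$ with homs $\mathcal B(HA,HB)$.

### Two auxiliary models

Let $\mathcal F$ have the objects of $\mathcal B$, strings as 1-cells, and words as 2-cells. For parallel words, a 3-cell $w\Rrightarrow w'$ is a 3-cell $[w]\Rrightarrow[w']$ of $\mathcal B$. Take the interchangers and all operations on 3-cells from $\mathcal B$. In the operator cases, do the same for linear structures, daggers, norms and preduals.

Evaluation preserves all compositions and is bijective on each set of 3-cells. This gives the following principle.

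**(E)** An equation between parallel 3-cells holds as soon as its evaluation holds in $\mathcal B$.

In particular, $\mathcal F$ is a Gray-category of the same kind as $\mathcal B$.

Let $\mathcal V\subseteq\mathcal F$ consist of all objects, the admissible strings, the admissible words between them, and all 3-cells between these words. It is closed under all compositions. We supply it with units.

For strings with $[p]=[q]$, let $e_{p,q}$ be the identity word if $p=q$, and the generator $(p,1,q)$ otherwise. Its value is an identity, and it is admissible whenever $q$ is. Put
$$I_A=\begin{cases}\varnothing_A&\text{if $A$ is commutative},\\(1_A)&\text{otherwise},\end{cases}\qquad \eta_A=e_{\varnothing_A,I_A}.$$

Keep the identity associator and pentagonator. For a 1-cell $f:A\to B$ of $\mathcal V$, use the unitors
$$\eta_Af:f\to I_Af,\qquad f\eta_B:f\to fI_B,$$
with adjoint inverses $e_{I_Af,f}$ and $e_{fI_B,f}$. All four words are admissible.

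The remaining tricategory data are 3-cells: the naturality constraints of the unitors, the units and counits of their adjunctions, and the three unit modifications. In each case the source and target have the same value, and we choose the identity 3-cell of that value. Evaluation sends all these data to the corresponding data of $\mathcal B$. By (E), $\mathcal V$ is a tricategory of the same kind.

For $\mathcal X=\mathcal F$ or $\mathcal V$, define $J:\mathcal B\to\mathcal X$ by
$$A\mapsto A,\qquad f\mapsto(f),\qquad(\alpha:f\to g)\mapsto((f),\alpha,(g)),\qquad\varphi\mapsto\varphi .$$
Use the words $e_{p,q}$ for its constraint 2-cells, and identity 3-cells of $\mathcal B$ for its constraint 3-cells. These data evaluate to the identity trihomomorphism of $\mathcal B$, so they satisfy the axioms by (E).

The map $J$ is bijective on objects and on each set of 3-cells. Every word $w:(f)\to(g)$ is isomorphic to $J[w]$. Every 1-cell $p$ of $\mathcal X$ is equivalent to $J[p]$ through the words $e$. Hence $J$ is a triequivalence of the required kind.

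### Collapsing the interchangers

Write $w\approx w'$ if the two words are joined by a walk whose moves exchange only admissible vertices. Such a walk fixes every inadmissible layer, so it splits into walks on the admissible segments between those layers. By Theorem 3.1, its holonomy $h_{w,w'}$ depends only on $w$ and $w'$. Uniqueness gives
$$\begin{gathered}h_{w,w}=1,\qquad h_{w',w''}\circ h_{w,w'}=h_{w,w''},\\ h_{w,w'};h_{v,v'}=h_{w;v,\,w';v'},\qquad p\,h_{w,w'}\,q=h_{pwq,\,pw'q}.\end{gathered}\tag{5}$$

For $\mathcal X=\mathcal F$ or $\mathcal V$, form a quotient with the same objects and 1-cells. Its 2-cells are the $\approx$-classes. Identify $\varphi:w\Rrightarrow v$ with $\varphi':w'\Rrightarrow v'$ when
$$w\approx w',\qquad v\approx v',\qquad\varphi'\circ h_{w,w'}=h_{v,v'}\circ\varphi .$$
Once representatives of its source and target are chosen, a 3-cell of the quotient has exactly one representative between them. Each $h_{w,w'}$ becomes an identity.

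By (5), all compositions and whiskerings descend to the quotient. The interchangers and the naturality constraints are natural in their 2-cell arguments. Applying this naturality to the cells $h$ shows that they also descend. All other constraint data are indexed by objects and 1-cells, and we take their images.

Every instance of an axiom lifts to $\mathcal X$ by choosing representatives. So the quotient is a tricategory, and it is a Gray-category when $\mathcal X=\mathcal F$. The quotient map preserves all structure strictly. It is bijective on objects and 1-cells, surjective on 2-cells, and bijective on each set of 3-cells. It is therefore a triequivalence.

In the operator cases each $h$ is unitary, being a composite of whiskered interchangers and their inverses. Changing representatives thus multiplies 3-cells on both sides by fixed unitaries. This is linear, isometric and compatible with †, and it is a weak\* homeomorphism in the W\* case. The operator structure therefore descends.

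After representatives are chosen, every operation on 3-cells is the corresponding operation of $\mathcal B$, up to such unitaries. Hence the C\*-axioms, bilinearity, separate normality and unitarity of constraints all persist. The quotient map is a †-3-functor, normal in the W\* case.

### The models

Put
$$\mathcal G=\mathcal F/{\approx},\qquad\mathcal W=\mathcal V/{\approx}.$$
Composing $H$, $J$ and the quotient maps gives triequivalences $\mathcal T\to\mathcal G$ and $\mathcal T\to\mathcal W$.

Let $\mathcal S\subseteq\mathcal G$ contain all objects and 1-cells, the classes of admissible words, and all 3-cells between these classes. It is a sub-Gray-category. By block exchange, the interchanger of two admissible words is one of the cells $h$, so it is an identity in $\mathcal G$. Thus $\mathcal S$ is a strict 3-category.

The inclusion $\mathcal S(p,q)\to\mathcal G(p,q)$ is fully faithful. If $q$ is admissible, any word $w:p\to q$ is isomorphic to the admissible generator $(p,[w],q)$, unitarily in the operator cases. The inclusion is then an equivalence. This proves part 1.

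By construction, $\mathcal W$ is the part of $\mathcal S$ on the admissible strings, with the same compositions and with identity associator and pentagonator. It therefore has strict composition. At a commutative object, $I_A$ is empty and the corresponding unitors are identities.

Finally, $[\eta_A]$ is an identity 2-cell. By (G2), the naturality constraints chosen for $\eta_Af$ and $f\eta_B$ equal the interchangers with $\eta_A$ and $\eta_B$, or their inverses. These are identities in $\mathcal S$, so the unitors are strictly 2-natural. This proves part 2. ∎

## 5. The corollaries

**Proof of Corollary B.** If every object is commutative, then every word is admissible, so $\mathcal G=\mathcal S$ is strict. The converse is Theorem A(3). The last assertion holds because commutativity does not involve the operator structure. ∎

**Proof of Corollary C.** We may take $\mathcal B$ small. Keep the 1-cells generated by the image of $H$. Keep the 2-cells generated by the image and constraints of $H$, together with representatives of all isomorphism classes of 2-cells between the retained 1-cells. Keep all 3-cells between retained 2-cells. Then $\mathcal S$ is small.

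For each object $B$, let $R(B)=\coprod_A\mathcal S(A,B)$, a small strict C\*-2-category. Send a 1-cell $f$ to the strict †-2-functor $(-)f$. Send a 2-cell $\alpha$ to the family $(p\alpha)_p$, and a 3-cell $\varphi$ to the family $(p\varphi)_p$.

Since $\mathcal S$ is strict, these families are respectively strictly natural transformations and modifications, and all compositions are preserved. Whiskering is contractive. Evaluating at the empty string $p$ therefore shows that the assignment is injective, and isometric on 3-cells.

By the two-dimensional Gelfand–Naimark theorem of [F], every small strict C\*-2-category has a strict †-2-functor into $2\mathsf{Hilb}$ that is injective on all cells. Replace each $R(B)$ by its concrete image, using distinct copies for distinct $B$. Restricting the representation to $\mathcal W$ proves the corollary. ∎

**Examples.** If every 2-cell $1_A\to1_A$ is isomorphic to the identity, then $A$ is commutative by (G1) and (G2). A tricategory with this property at every object can be made completely strict, whatever its other cells are.

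On the other hand, suppose that in an operator Gray-category the identity 2-cell $\mathbf 1$ of $1_A$ is nonzero and $x=\mathbf 1\oplus\mathbf 1$ exists. Let $e$ be the projection onto the first summand. If $\Sigma_{x,x}=1$, naturality gives $e;1=1;e$, and hence $e;(1-e)=0$. But $e;(1-e)$ projects onto a copy of $\mathbf 1$, so $A$ is not commutative. Thus a nonzero monoidal C\*-2-category with direct sums of 1-morphisms is never equivalent to a completely strict one. By Theorem A, it always has a model with strict composition in which only the unit is weak.
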